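\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{rmks}[defn]{Remarks}
\newtheorem{nota}[defn]{Notation}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\HC}{\mathbb H_{\mathbb C}}
\newcommand{\M}{\mathcal M}

\title{Grothendieck pairs in complex hyperbolic lattices through Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a uniform lattice in $\PU(2,1)$ with infinitely many pairwise non-isomorphic finitely generated subgroups whose inclusions induce isomorphisms of profinite completions. So a complex hyperbolic lattice need not be Grothendieck rigid, and its profinite genus may be infinite. The lattice is the fundamental group of a finite covering of a surface of Hirzebruch. Up to finite index, the same holds for every large arithmetic lattice in $\PU(n,1)$ with $n\ge2$, for a uniform lattice in $\PU(3,1)$ and for a non-arithmetic lattice. The subgroups come from surface bundles over a wedge of circles, pulled back from a Lefschetz fibration.
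\end{abstract}

\section{Introduction}

The profinite completion $\widehat G$ of a group $G$ is the inverse limit of its finite quotients. A finitely generated subgroup $H$ of a finitely generated group $G$ is a \emph{Grothendieck subgroup} if the inclusion induces an isomorphism $\widehat H\to\widehat G$. Grothendieck proved that $H$ and $G$ then have the same finite-dimensional linear representations, and he asked whether $H$ must equal $G$ when both groups are finitely presented and residually finite \cite{Gr}. If $H\neq G$, one speaks of a \emph{Grothendieck pair}, and a group without proper Grothendieck subgroups is \emph{Grothendieck rigid}. A related invariant is the \emph{genus} of $G$, the set of isomorphism classes of finitely generated residually finite groups with profinite completion $\widehat G$.

The first Grothendieck pairs were found by Platonov and Tavgen' in a product of two free groups \cite{PT}. The first finitely presented ones were found by Bridson and Grunewald, in a product of hyperbolic groups built for the purpose \cite{BG}. The same fibre product construction works in the direct square of certain lattices \cite{BL,BRS}. A lattice of rank one contains no product of non-abelian free groups, and in the lowest dimensions there are no pairs at all: lattices in $\mathrm{PSL}_2(\mathbb R)\simeq\PU(1,1)$ and in $\mathrm{PSL}_2(\mathbb C)$ are Grothendieck rigid (see \cite{LR,BR}). For $\PU(n,1)$ with $n\ge2$, the closest result is due to Stover, who found non-isomorphic lattices with isomorphic profinite completions \cite{St}. These come from Galois conjugate varieties, so they form finite families, and the isomorphisms are not induced by inclusions. To our knowledge, it was open whether every lattice in $\PU(n,1)$ is Grothendieck rigid, and whether every such lattice has finite genus.\bigskip

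We answer both questions in the negative, already for fundamental groups of closed complex hyperbolic surfaces.\bigskip

The starting point is the work of Dashyan \cite{Da} on Hirzebruch's surface $Y_1$, a compact quotient of the complex hyperbolic plane $\HC^2$ with a Lefschetz fibration over a curve $C$. Following a suggestion of Kapovich, Dashyan pulls the fibration back along a loop in $C$. This gives a surface bundle over the circle, whose fundamental group maps to the lattice $\pi_1(Y_1)$. The image of the fundamental group of the fibre is a finitely generated normal subgroup $N$ of the lattice (see also \cite{Ka}).

We pull the fibration back along a wedge of several loops, and we compare it with a second map from $Y_1$ to a curve. Section \ref{secfibrations} describes the two maps, as well as their analogues for other lattices. On a subgroup $G$ of finite index, they give two homomorphisms onto the same free group $F$.
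$$\xymatrix{
&Y_1\ar[dl]_{\textup{Lefschetz fibration}}\ar[dr]&&&&G\ar@{->>}[dl]_a\ar@{->>}[dr]^b&\\
C&&C'&&F&&F
}$$
The homomorphism $b$ can be chosen to vary so slowly along the fibre that it hardly notices the monodromy. Section \ref{secbundles} draws the following conclusion from this.

\begin{prop}
For every free group $F$ of finite rank at least $2$, there are a subgroup $G$ of finite index in $\pi_1(Y_1)$ and a surjective homomorphism $(a,b):G\to F\times F$ such that the equalizer $\{g\in G\mid a(g)=b(g)\}$ is finitely generated.
\end{prop}

This is a non-abelian counterpart of the stability of fibrations over the circle under perturbation \cite{Ti,BNS}. Its proof is also close in spirit to the treatment of equalizers in free groups by Goldstein and Turner \cite{GT}.

It follows that the subgroups of Platonov and Tavgen' have finitely generated preimages in $G$. This alone does not make them Grothendieck subgroups. The usual arguments need the kernel of $(a,b)$ to be finitely generated, and we have no such information. In section \ref{seccompletion}, computability takes the place of finite generation. We use a finitely presented group, essentially due to Miller \cite{Mi1}, in no non-trivial quotient of which the non-trivial words can be enumerated (see definition \ref{defmiller}).

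\begin{prop}
Let $G$ be a finitely presented group and $(a,b):G\to F\times F$ a surjective homomorphism with finitely generated equalizer. If $F/R$ is a Miller group, then $\{g\in G\mid a(g)R=b(g)R\}$ is a Grothendieck subgroup of infinite index in $G$. Its membership problem is unsolvable.
\end{prop}

Finally, section \ref{secclasses} uses local rigidity to tell infinitely many of these subgroups apart. Recall that a group is \emph{large} if it has a subgroup of finite index which surjects onto a non-abelian free group.

\begin{thm}\label{main}
Let $\Gamma$ be one of the following lattices:
\begin{enumerate}
\item the uniform lattice $\pi_1(Y_1)$ in $\PU(2,1)$,
\item any large arithmetic lattice in $\PU(n,1)$ with $n\ge2$, uniform or not,
\item the uniform Deligne--Mostow lattice in $\PU(3,1)$ with weights $\frac18(3,3,3,3,3,1)$,
\item the non-arithmetic Deligne--Mostow lattice in $\PU(2,1)$ with weights $\frac1{12}(4,4,4,5,7)$.
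\end{enumerate}
Then $\Gamma$ has a torsion-free subgroup $G$ of finite index which contains infinitely many pairwise non-isomorphic Grothendieck subgroups of infinite index. In particular, the lattice $G$ is not Grothendieck rigid and its genus is infinite.
\end{thm}

The subgroups also show that the membership problem is unsolvable in these lattices. For products of free groups, unsolvability is Mihailova's theorem \cite{Mih}. Kazachkov recently proved it, by a different method, for all mapping class groups of orientable surfaces that are not virtually free \cite{Kaz}.

The construction has three limitations. It requires passing to a subgroup of finite index. It gives finitely generated subgroups, and we do not claim that they are finitely presented. And we know of no large lattice in $\PU(n,1)$ with $n\ge4$, so that our actual examples have complex dimension $2$ or $3$.

\section{Two fibrations of a complex hyperbolic manifold}\label{secfibrations}

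This section isolates the property of a group which the construction needs and checks it for the lattices of theorem \ref{main}.

\subsection{The fibre subgroup}

\begin{defn}
A \emph{transverse pair} for a finitely presented group $\Gamma$ consists of a finitely generated normal subgroup $N$ and a surjective homomorphism $q:\Gamma\to B$, such that $\Gamma/N$ and $B$ are large and $q(N)$ has finite index in $B$.
\end{defn}

\begin{rmk}\label{finiteindex}
Finite generation, finite presentability and largeness pass to subgroups of finite index. Hence, if $\Gamma'$ has finite index in $\Gamma$, then $N\cap\Gamma'$ and $q:\Gamma'\to q(\Gamma')$ form a transverse pair for $\Gamma'$.
\end{rmk}

\begin{prop}\label{varieties}
Let $X$ be a smooth connected complex quasi-projective variety and let $C_1,C_2$ be smooth connected algebraic curves of negative Euler characteristic. If there is a dominant morphism $(f_1,f_2):X\to C_1\times C_2$, then $\pi_1(X)$ has a transverse pair.
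\end{prop}

\begin{proof}
The fundamental group of a quasi-projective variety is finitely presented. Over a non-empty Zariski open subset $C_1^u$ of $C_1$, the morphism $f_1$ is smooth and is a locally trivial topological fibre bundle \cite[Corollaire 5.1]{Ve}. Let $X^u=f_1^{-1}(C_1^u)$. Choose a base point in $X^u$ at which $(f_1,f_2)$ is a submersion, and let $\Sigma$ be the connected component of the fibre of $f_1$ through that point.

The fibre has finitely many components. By the homotopy exact sequence, $\pi_1(X^u)\to\pi_1(C_1^u)$ has an image of finite index, and its kernel is the image of $\pi_1(\Sigma)$. The homomorphisms $\pi_1(X^u)\to\pi_1(X)$ and $\pi_1(C_1^u)\to\pi_1(C_1)$ are surjective. So the image $N$ of $\pi_1(\Sigma)$ is a finitely generated normal subgroup of $\pi_1(X)$, and $\pi_1(X)/N$ surjects onto a subgroup of finite index in $\pi_1(C_1)$. Therefore $\pi_1(X)/N$ is large.

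By the choice of the base point, $f_2$ is not constant on the smooth connected variety $\Sigma$. The same argument, applied to $f_2:\Sigma\to C_2$, shows that $(f_2)_*N$ has finite index in the large group $\pi_1(C_2)$. It remains to take for $q$ the homomorphism $(f_2)_*$ from $\pi_1(X)$ onto its image.
\end{proof}

\subsection{Hirzebruch's surface}

Consider the six linear forms
$$z_1,\quad z_2,\quad z_3,\quad z_1-z_2,\quad z_2-z_3,\quad z_1-z_3.$$
They define the lines of $\mathbb P^2$ which join two of the four points $[1:0:0]$, $[0:1:0]$, $[0:0:1]$, $[1:1:1]$. Blow up these points, and take the normalization in the field obtained by adjoining to $\mathbb C(\mathbb P^2)$ fifth roots of all the ratios of the six forms. The result is a smooth projective surface $Y_1$. Hirzebruch showed that it is the quotient of $\HC^2$ by a torsion-free uniform lattice \cite{Hi}.

The pencil of conics through the four points lifts to a Lefschetz fibration $f_1:Y_1\to C$. Its base has genus $6$, and its generic fibre has genus $76$ and maps onto a smooth conic \cite[Proposition 5.1]{Da}.

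\begin{cor}\label{hirzebruch}
The group $\pi_1(Y_1)$ has a transverse pair.
\end{cor}

\begin{proof}
There are rational functions $\xi,\eta$ on $Y_1$ with $\xi^5=z_1/z_2$ and $\eta^5=(z_1-z_2)/z_2$. They define a rational map $f_2$ to the Fermat curve $C'$ with affine equation $\xi^5-\eta^5=1$. This curve has genus $6$. A rational map from a smooth surface to a projective curve of positive genus is a morphism, so $f_2$ is a morphism. The function $z_1/z_2$ is not constant on a smooth conic, so $f_2$ is not constant on the generic fibre of $f_1$. Hence $(f_1,f_2)$ is dominant and proposition \ref{varieties} applies.
\end{proof}

\subsection{Other complex hyperbolic lattices}

For an arithmetic lattice, one map to a curve is enough, since the commensurator provides a second one. Holomorphic forms are moved around in the same way in \cite{LP}.

\begin{fact}[{\cite[Chapter V]{Ar}, see also \cite{Ba}}]\label{arapura}
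If the fundamental group of a smooth connected quasi-projective variety surjects onto a non-abelian free group, then the variety has a non-constant morphism to a smooth curve of negative Euler characteristic.
\end{fact}

\begin{cor}\label{arithmetic}
Every large arithmetic lattice $\Gamma$ in $\PU(n,1)$, with $n\ge2$, has a subgroup of finite index with a transverse pair.
\end{cor}

\begin{proof}
We may assume that $\Gamma$ is torsion-free and surjects onto a non-abelian free group. Quotients of $\HC^n$ by torsion-free arithmetic lattices are smooth quasi-projective varieties \cite{BB}, and holomorphic maps between them are algebraic \cite{Bo}. Fact \ref{arapura} gives a non-constant morphism from $\Gamma\backslash\HC^n$ to a curve $C_1$ of negative Euler characteristic. Let $f:\HC^n\to C_1$ be its composition with the covering map.

Choose a point $x$ at which $\mathrm df$ is not zero. The stabilizer of $x$ acts transitively on the complex hyperplanes of the tangent space. As $n\ge2$, some element of it moves $\ker\mathrm d_xf$. Hence the open set of those $c$ in $\PU(n,1)$ for which $(f,f\circ c)$ is a submersion at $x$ is not empty. The commensurator of an arithmetic lattice is dense, so it contains such an element $c$. Then $\Gamma'=\Gamma\cap c^{-1}\Gamma c$ has finite index in $\Gamma$, and $(f,f\circ c)$ descends to a dominant morphism $\Gamma'\backslash\HC^n\to C_1\times C_1$. Proposition \ref{varieties} applies.
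\end{proof}

The last two examples come from forgetful maps, which were studied systematically by Deraux \cite{De}. Let $\M_{0,m}$ be the space of $m$-tuples $(z_1,\dots,z_m)$ of distinct points of $\mathbb P^1$, up to projective transformations. Let $T_{ij}$ be the class of a small loop around the divisor $z_i=z_j$.

\begin{fact}[Deligne--Mostow \cite{DM}]\label{dm}
Let $m\ge5$ and let $\mu_1,\dots,\mu_m$ be rational numbers in $(0,1)$ with sum $2$. Assume that $k_{ij}=(1-\mu_i-\mu_j)^{-1}$ is an integer whenever $i\neq j$ and $\mu_i+\mu_j<1$. Then the space of $\mu$-stable configurations, with ramification index $k_{ij}$ along the divisor $z_i=z_j$ for each such pair, is the quotient of $\HC^{m-3}$ by a lattice $\Gamma_\mu$. In particular, $\Gamma_\mu$ is the quotient of $\pi_1(\M_{0,m})$ by the normal closure of the corresponding elements $T_{ij}^{k_{ij}}$.
\end{fact}

The two systems of weights in theorem \ref{main} satisfy this hypothesis. The uniformity of the first lattice and the non-arithmeticity of the second are recorded in the tables of \cite{DM}.

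\begin{cor}\label{delignemostow}
For $\mu=\frac18(3,3,3,3,3,1)$ and for $\mu=\frac1{12}(4,4,4,5,7)$, the lattice $\Gamma_\mu$ has a transverse pair.
\end{cor}

\begin{proof}
Let $f_1,f_2:\M_{0,m}\to\M_{0,4}$ be the maps which keep only $(z_2,z_3,z_4,z_5)$ and only $(z_1,z_3,z_4,z_5)$, respectively. The three punctures of $\M_{0,4}$ correspond to the partitions of the four remaining indices into two pairs. Each map kills $T_{ij}$ if it forgets $z_i$ or $z_j$. Otherwise it sends $T_{ij}$ to a loop around the puncture whose partition contains $\{i,j\}$.

For the first system of weights, $k_{ij}=4$ for all $i<j\le5$. For the second one,
$$k_{13}=k_{23}=3,\qquad k_{14}=k_{24}=k_{34}=4,\qquad k_{15}=k_{25}=k_{35}=12,$$
and no relation is imposed on $T_{45}$. By fact \ref{dm}, both $f_1$ and $f_2$ induce surjections from $\Gamma_\mu$ onto a triangle group $B$, of type $(4,4,4)$ in the first case and $(3,4,4)$ in the second. These triangle groups are hyperbolic, hence large.

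The map $f_1$ is a fibre bundle whose fibre $\Sigma$ is the configuration space of one or two points in $\mathbb P^1\setminus\{z_2,z_3,z_4,z_5\}$. The image $N$ of $\pi_1(\Sigma)$ in $\Gamma_\mu$ is finitely generated and normal, and $\Gamma_\mu/N$ surjects onto $B$. By moving $z_1$, one sees that $f_2$ maps $\pi_1(\Sigma)$ onto $\pi_1(\M_{0,4})=\pi_1(\mathbb P^1\setminus\{z_3,z_4,z_5\})$. So the homomorphism $q:\Gamma_\mu\to B$ induced by $f_2$ satisfies $q(N)=B$.
\end{proof}

\section{Surface bundles over a wedge of circles}\label{secbundles}

This section turns a transverse pair into a finitely generated equalizer.

\begin{nota}
From now on, $F$ is the free group with basis $t_1,\dots,t_k$, where $k\ge2$, and $\Phi$ is the free group with basis $x,y$. The length of the reduced word representing an element $w$ of either group is denoted by $|w|$.
\end{nota}

\begin{prop}\label{equalizer}
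If $\Gamma$ has a transverse pair, then there are a subgroup $G$ of finite index in $\Gamma$ and a surjective homomorphism $(a,b):G\to F\times F$ such that
$$E=\{g\in G\mid a(g)=b(g)\}$$
is finitely generated.
\end{prop}

The proof uses two lemmas. The first one is classical (see \cite{Mih}). The second one provides the slowly varying homomorphism.

\begin{lemma}\label{fibreproduct}
The fibre product of two surjections $A_1\to Q$ and $A_2\to Q$, from finitely generated groups onto a finitely presented group, is finitely generated.
\end{lemma}

\begin{proof}
The kernel $R_2$ of $A_2\to Q$ is the normal closure of a finite set. Take a finitely generated subgroup of the fibre product which surjects onto both factors and contains $(1,r)$ for every $r$ in that set. As it surjects onto $A_2$, it contains $1\times R_2$. As it also surjects onto $A_1$, it is the whole fibre product.
\end{proof}

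\begin{lemma}\label{slow}
For every integer $\ell\ge1$, there are a subgroup $\Phi_0$ of finite index in $\Phi$, a surjective homomorphism $\beta:\Phi_0\to F$ and a map $u:\Phi\to F$ such that
\begin{enumerate}
\item $u(hg)=\beta(h)u(g)$ for all $h$ in $\Phi_0$ and $g$ in $\Phi$,
\item $|u(g)^{-1}u(gv)|\le1$ for all $g$ and $v$ in $\Phi$ with $|v|\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu:\Phi\to\mathbb Z/k(\ell+1)\mathbb Z$ be the homomorphism with $\nu(x)=0$ and $\nu(y)=1$. Since $\Phi$ is residually finite, it has a normal subgroup $\Phi_0$ of finite index which lies in $\ker\nu$ and contains no non-trivial element of length at most $\ell$. Let $\Theta$ be the corresponding covering of the wedge of two circles. Its vertices are the elements of $\Phi/\Phi_0$, and every reduced path of length at most $\ell$ in $\Theta$ is embedded.

For $1\le i\le k$, let $e_i$ be the $x$-edge which starts at the class of $y^{i(\ell+1)}$. The function $\nu$ equals $i(\ell+1)$ on the whole cycle of $x$-edges through $e_i$, and it changes by at most $1$ along any edge of $\Theta$. This has two consequences. First, a reduced path of length at most $\ell$ crosses the edges $e_1,\dots,e_k$ at most once in total. Second, these edges lie on distinct cycles of $x$-edges, so that removing their interiors leaves $\Theta$ connected.

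Label $e_i$ by $t_i$ and all the other edges by $1$. An edge crossed backwards contributes the inverse of its label. Let $u(g)$ be the product of the labels along the path which starts at the trivial class and spells $g$, and let $\beta$ be the restriction of $u$ to $\Phi_0$. The first property holds because elements of $\Phi_0$ spell loops, and it shows that $\beta$ is a homomorphism. The second property follows from the first consequence above. By the second consequence, for each $i$ there is a based loop which crosses $e_i$ once, forwards, and no other $e_j$. So $\beta$ is surjective.
\end{proof}

\begin{proof}[Proof of proposition \ref{equalizer}]
\emph{The bundle.} Let $(N,q)$ be a transverse pair. The group $q(N)$ is large, so it has a subgroup $B_0$ of finite index which surjects onto $\Phi$. Replace $\Gamma$ by $q^{-1}(B_0)$, replace $N$ by its intersection with this subgroup, and compose $q$ with $B_0\to\Phi$. The quotient $\Gamma/N$ is still large, so some subgroup of finite index in it surjects onto $F$. Replace $\Gamma$ by the preimage of that subgroup. We now have a finitely generated normal subgroup $N$ and surjective homomorphisms
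$$a:\Gamma\to F\quad\textup{and}\quad q:\Gamma\to\Phi\qquad\textup{with}\qquad a(N)=1\quad\textup{and}\quad q(N)=\Phi.$$

Lift each $t_i$ through $a$. After multiplication by elements of $N$, the lifts lie in $\ker q$. They generate a subgroup on which $a$ is an isomorphism, and we identify that subgroup with $F$. Thus $a(w)=w$ and $q(w)=1$ for $w$ in $F$. Put
$$\Pi=NF=N\rtimes F.$$
For a fibred surface, $\Pi$ is the image of the fundamental group of the surface bundle pulled back over a wedge of $k$ loops, and the action of $F$ on $N$ comes from the monodromy.

\medskip\noindent\emph{The homomorphism $b$.} Fix a finite symmetric generating set $S$ of $N$. For each $s$ in $S$ and each $w$ in $F$ with $|w|=2$, fix an expression
\begin{equation}\label{monodromy}
w^{-1}sw=s_1\cdots s_p\qquad\textup{with }s_1,\dots,s_p\in S.
\end{equation}
There are finitely many of these. Choose $\ell\ge1$ such that $|q(s)|\le\ell$ for all $s$ in $S$, and $|q(s_1\cdots s_j)|\le\ell$ for every initial segment of every expression (\ref{monodromy}). Take $\Phi_0$, $\beta$ and $u$ from lemma \ref{slow}, and set
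$$G=q^{-1}(\Phi_0)\qquad\textup{and}\qquad b=\beta\circ q:G\to F.$$
The homomorphism $(a,b)$ maps the subgroup $F$ of $G$ onto $F\times1$ and the subgroup $N\cap G$ onto $1\times F$. So it is surjective.

\medskip\noindent\emph{A height function.} We first show that $E_0=E\cap\Pi$ is finitely generated. Consider the Cayley graph of $\Pi$, with \emph{vertical} edges from $g$ to $gs$ for $s$ in $S$ and \emph{horizontal} edges from $g$ to $gt_i^{\pm1}$. Define
$$\delta:\Pi\to F,\qquad\delta(g)=a(g)^{-1}u(q(g)),$$
and call $|\delta(g)|$ the \emph{height} of $g$. By the definition and by lemma \ref{slow},
\begin{align}
\delta(gw)&=w^{-1}\delta(g)&&\textup{for }w\in F,\label{horizontal}\\
|\delta(g)^{-1}\delta(gn)|&\le1&&\textup{for }n\in N\textup{ with }|q(n)|\le\ell,\label{vertical}\\
\delta(hg)&=a(g)^{-1}a(h)^{-1}b(h)u(q(g))&&\textup{for }h\in G\cap\Pi.\label{invariance}
\end{align}
By (\ref{invariance}), an element $h$ of $G\cap\Pi$ satisfies $\delta(hg)=\delta(g)$ if and only if it lies in $E_0$. Hence $\delta$ is invariant under left multiplication by $E_0$. Since $G\cap\Pi$ has finite index in $\Pi$, it also follows that each level set of $\delta$ is a finite union of $E_0$-orbits.

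Let $D$ be the full subgraph on the vertices of height at most $2$. It is locally finite, and $E_0$ acts freely on its vertices with finitely many orbits. So $E_0$ is finitely generated as soon as $D$ is connected.

\medskip\noindent\emph{Connectedness of $D$.} Viewing $\delta(g)$ as an element of $F\subset\Pi$, put $\rho(g)=g\,\delta(g)$. By (\ref{horizontal}), the height decreases at each step of the horizontal path from $g$ to $\rho(g)$ which spells $\delta(g)$, and $\rho(g)$ has height $0$. In particular, every vertex $g$ of $D$ is joined to $\rho(g)$ inside $D$. Again by (\ref{horizontal}),
\begin{equation}\label{retraction}
\rho(gw)=\rho(g)\qquad\textup{for }w\in F.
\end{equation}
As the Cayley graph is connected, it is enough to show that $\rho(g)$ and $\rho(g')$ lie in the same component of $D$ whenever $g$ and $g'$ are adjacent.

For a horizontal edge, this is (\ref{retraction}). For a vertical edge, we use induction on the larger of the two heights, denoted by $m$. If $m\le2$, then the edge lies in $D$ and the assertion holds. Suppose that $m\ge3$. We may assume that $g$ has height $m$ and that $g'=gs$ with $s$ in $S$. Let $w$ consist of the first two letters of $\delta(g)$, so that $gw$ has height $m-2$. The expression (\ref{monodromy}) gives a vertical path with vertices
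$$g_j=gw\,s_1\cdots s_j\qquad(0\le j\le p)$$
from $g_0=gw$ to $g_p=g'w$. By (\ref{vertical}) and the choice of $\ell$, every $g_j$ has height at most $m-1$. By induction, all the vertices $\rho(g_j)$ lie in one component of $D$. By (\ref{retraction}), $\rho(g_0)=\rho(g)$ and $\rho(g_p)=\rho(g')$. This completes the induction, and $E_0$ is finitely generated.

\medskip\noindent\emph{From the bundle to $G$.} The normal subgroup $L=N\cap\ker q$ of $\Gamma$ is contained in $E_0$. Since $q(N)=\Phi$, the natural map $\Gamma/L\to(\Gamma/N)\times\Phi$ is an isomorphism. It identifies $E/L$ with the fibre product of $a:\Gamma/N\to F$ and $\beta:\Phi_0\to F$, which is finitely generated by lemma \ref{fibreproduct}. So $E$ is generated by $E_0$ and finitely many other elements.
\end{proof}

\section{Subgroups with the same profinite completion}\label{seccompletion}

A finitely generated group is called \emph{co-enumerable} if the set of words in its generators which represent non-trivial elements is recursively enumerable. This does not depend on the finite generating set. Groups with solvable word problem, in particular finite groups, are co-enumerable.

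\begin{defn}\label{defmiller}
A \emph{Miller group} is a non-trivial finitely presented group $Q$, with $H_2(Q,\mathbb Z)=0$, which has no non-trivial co-enumerable quotient.
\end{defn}

Such groups exist (see the appendix). A Miller group is infinite, has no non-trivial finite quotient and has unsolvable word problem.

\begin{prop}\label{grothendieck}
Let $G$ be a finitely presented group and let $\pi=(a,b):G\to F\times F$ be a surjective homomorphism whose equalizer $E$ is finitely generated. Let $R$ be a normal subgroup of $F$ such that $Q=F/R$ is a Miller group. Then
$$H_R=\{g\in G\mid a(g)R=b(g)R\}$$
is a Grothendieck subgroup of infinite index in $G$. Its membership problem is unsolvable.
\end{prop}

The proof reduces the statement to the case $G=F\times F$, which is covered by the following criterion.

\begin{thm}[{Platonov--Tavgen' \cite{PT}, see \cite[Theorem 5.1]{BG}}]\label{platonovtavgen}
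Let $Q=F/R$ be a finitely presented group with no non-trivial finite quotient and with $H_2(Q,\mathbb Z)=0$. Then the inclusion of
$$M=\{(v,w)\in F\times F\mid vR=wR\}$$
in $F\times F$ induces an isomorphism of profinite completions.
\end{thm}

We also need a well-known property of $F\times F$.

\begin{lemma}\label{splitting}
Let $P\to F\times F$ be a surjective homomorphism with finite kernel $Z$. Then some subgroup of finite index in $P$ meets $Z$ trivially.
\end{lemma}

\begin{proof}
The centralizer $P_0$ of $Z$ has finite index in $P$. Its image contains a product $F_1\times F_2$ of subgroups of finite index in $F$. These are free, so they lift to homomorphisms $\sigma_i:F_i\to P_0$. The commutator $[\sigma_1(v),\sigma_2(w)]$ lies in $Z\cap P_0$, which is central in $P_0$. It is therefore multiplicative in both $v$ and $w$, and it defines a homomorphism from $F_1$ to the finite group $\Hom(F_2,Z\cap P_0)$. Let $F_1'$ be the kernel. Then $(v,w)\mapsto\sigma_1(v)\sigma_2(w)$ is a homomorphic section over $F_1'\times F_2$, and its image is the required subgroup.
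\end{proof}

\begin{proof}[Proof of proposition \ref{grothendieck}]
Write $H=H_R=\pi^{-1}(M)$ and $K=\ker\pi$, so that $K\subset E\subset H$. The group $H/K=M$ is finitely generated by lemma \ref{fibreproduct}. So $H$ is generated by $E$ and finitely many other elements, and is finitely generated. Its index in $G$ is the cardinality of $Q$, which is infinite.

Fix a finite presentation of $G$ and words representing lifts of the elements $(t_i,1)$. Substitution turns any word $w$ in the $t_i$ into a word $\tilde w$ with $\pi(\tilde w)=(w,1)$. Then $\tilde w$ lies in $H$ if and only if $w$ is trivial in $Q$. Hence the membership problem of $H$ is unsolvable.

\medskip\noindent\emph{Intermediate subgroups.} For a subgroup $J$ with $H\subset J\subset G$, put
$$R_J=\{w\in F\mid(w,1)\in\pi(J)\}=\{w\in F\mid\tilde w\in J\}.$$
The two descriptions agree because $J$ contains $K$. As $\pi(J)$ contains the diagonal and $R\times1$, the subgroup $R_J$ is normal in $F$ and contains $R$. Thus $F/R_J$ is a quotient of $Q$. If this quotient is trivial, then $\pi(J)=F\times F$ and $J=G$. Since $Q$ is a Miller group, we obtain:
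\begin{equation}\label{criterion}
\textup{if }F/R_J\textup{ is co-enumerable, then }J=G.
\end{equation}
If $J$ has finite index, then $F/R_J$ is finite. So no proper subgroup of finite index contains $H$, which means that $\widehat H\to\widehat G$ is surjective.

For injectivity, let $U$ be a normal subgroup of finite index in $H$. We have to find a subgroup $V$ of finite index in $G$ with $V\cap H\subset U$. Put $K_0=K\cap U$. This subgroup has finite index in $K$ and is normal in $H$.

\medskip\noindent\emph{The subgroup $K_0$ is normal in $G$.} There is an algorithm which decides whether a word $g$ in the generators of $G$ represents an element of $K_0$. It uses a fixed finite generating set of $H$ and the images of its elements in the finite group $H/U$. First compute $\pi(g)$ in $F\times F$, and reject $g$ if it is not trivial. Otherwise $g$ is known to lie in $H$. Enumerate the words in the generators of $H$ and the consequences of the relations of $G$, until $g$ is shown to equal one of these words. This search terminates. Evaluate that word in $H/U$, and accept $g$ if the result is trivial.

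Let $J$ be the normalizer of $K_0$ in $G$. It contains $H$. A word $w$ lies outside $R_J$ if and only if there is a word $g$ such that
$$g\in K_0\qquad\textup{and}\qquad\big(\,\tilde wg\tilde w^{-1}\notin K_0\ \textup{ or }\ \tilde w^{-1}g\tilde w\notin K_0\,\big).$$
For given $w$ and $g$, the algorithm decides this condition. So the words outside $R_J$ form a recursively enumerable set, and $J=G$ by (\ref{criterion}).

\medskip\noindent\emph{The subgroup $V$.} The homomorphism $G/K_0\to F\times F$ has finite kernel $K/K_0$. By lemma \ref{splitting}, $G$ has a subgroup $W$ of finite index with $W\cap K=K_0$. The group $U\cap W$ has finite index in $H$, so $\pi(U\cap W)$ has finite index in $M$. By theorem \ref{platonovtavgen}, there is a subgroup $V_0$ of finite index in $F\times F$ with $V_0\cap M\subset\pi(U\cap W)$. Put $V=W\cap\pi^{-1}(V_0)$.

If $g$ lies in $V\cap H$, then $\pi(g)=\pi(g')$ for some $g'$ in $U\cap W$. The element $g^{-1}g'$ lies in $W\cap K=K_0$, which is contained in $U$. Hence $g$ lies in $U$.
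\end{proof}

\begin{rmks}\ \begin{enumerate}
\item Hyperbolic geometry plays no role in propositions \ref{varieties}, \ref{equalizer} and \ref{grothendieck}. Together, they show that every smooth connected quasi-projective variety which dominates a product of two curves of negative Euler characteristic has a finite covering whose fundamental group is not Grothendieck rigid.
\item If $G'$ has finite index in $G$, then $G'$ and $H_R\cap G'$ are completed to the same open subgroup of $\widehat G$. So no subgroup of finite index in $G$ is Grothendieck rigid.
\end{enumerate}\end{rmks}

\section{Isomorphism classes of Grothendieck subgroups}\label{secclasses}

In this section, $G$ is a lattice in $\PU(n,1)$ with $n\ge2$. We use three classical results.

\begin{fact}\label{rigidity}\ \begin{enumerate}
\item If a homomorphism of finitely generated groups induces an isomorphism of profinite completions, then restriction is an equivalence between their categories of finite-dimensional real representations \textup{\cite{Gr}}.
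\item The cohomology group $H^1(G,\Ad)$ vanishes \textup{(\cite{We1,We2}} in the uniform case and \textup{\cite{GR}} in the non-uniform case\textup{)}.
\item If $H$ is finitely generated and $\iota:H\to\PU(n,1)$ is a homomorphism with $H^1(H,\Ad\circ\iota)=0$, then the conjugacy class of $\iota$ is open in $\Hom(H,\PU(n,1))$ \textup{\cite{We2}}.
\end{enumerate}\end{fact}

\begin{prop}\label{finiteness}
The Grothendieck subgroups of $G$ which are isomorphic to a given group $H$ form finitely many conjugacy classes in $G$.
\end{prop}

\begin{proof}
Let $\mathcal I$ be the set of embeddings of $H$ onto Grothendieck subgroups of $G$. We may assume that it is not empty. Then $H$ is not virtually nilpotent, for otherwise $\widehat H\simeq\widehat G$ and its subgroup $G$ would be virtually nilpotent too. Fix a finite generating set $S$ of $H$ and a point $o$ in $\HC^n$. For $\iota$ in $\mathcal I$, put
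$$d_\iota(x)=\max_{s\in S}d(x,\iota(s)x).$$
This function is proper on $\HC^n$. Indeed, if it were bounded along a sequence converging to a boundary point, then $\iota(H)$ would fix that point, whereas a discrete group fixing a boundary point is virtually nilpotent.

We first consider conjugacy under $\PU(n,1)$. The group $H^1(H,\Ad\circ\iota)$ classifies the extensions of the trivial representation by $\Ad\circ\iota$, so it vanishes by the first two parts of fact \ref{rigidity}. By the third part, the conjugacy class of $\iota$ is open. It is also closed: if $c_j\iota c_j^{-1}$ converges, then $d_\iota(c_j^{-1}o)$ is bounded, so $(c_j)$ has a convergent subsequence. The space $\Hom(H,\PU(n,1))$ is a real semi-algebraic set, hence has finitely many connected components. Therefore $\mathcal I$ meets finitely many conjugacy classes under $\PU(n,1)$.

Now fix $\iota$ in $\mathcal I$, and let $c$ in $\PU(n,1)$ be such that $c\iota c^{-1}$ also lies in $\mathcal I$. The elements $c\iota(s)c^{-1}$ of $G$ move the point $co$ by at most $d_\iota(o)$, and they generate a group which is not virtually nilpotent. This confines the image of $co$ in $G\backslash\HC^n$ to a compact set independent of $c$. There is nothing to prove if $G$ is uniform. Otherwise, for a point far enough in a cusp, all the elements of $G$ which move it by at most $d_\iota(o)$ lie in the stabilizer of the cusp, and this stabilizer is virtually nilpotent.

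After multiplying $c$ on the left by an element of $G$, we may thus assume that it lies in a fixed compact subset of $\PU(n,1)$. As $G$ is discrete, only finitely many possibilities remain for the elements $c\iota(s)c^{-1}$.
\end{proof}

\begin{thm}\label{general}
Let $\Gamma$ be a lattice in $\PU(n,1)$, with $n\ge2$, in which some subgroup of finite index has a transverse pair. Then $\Gamma$ has a torsion-free subgroup $G$ of finite index which contains infinitely many pairwise non-isomorphic Grothendieck subgroups. They have infinite index in $G$ and unsolvable membership problem.
\end{thm}

Theorem \ref{main} follows, by corollaries \ref{hirzebruch}, \ref{arithmetic} and \ref{delignemostow}.

\begin{proof}
By Selberg's lemma and remark \ref{finiteindex}, we may assume that $\Gamma$ is torsion-free and has a transverse pair. Let $Q$ be a Miller group with generators $x_1,\dots,x_{k-1}$, and let $F$ have rank $k$. Take $G$ and $\pi=(a,b)$ from proposition \ref{equalizer}.

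For $z$ in $Q$, let $R_z$ be the kernel of the surjection $F\to Q$ which maps $t_i$ to $x_i$ for $i<k$ and $t_k$ to $z$. If a word $w$ in $t_1,\dots,t_{k-1}$ represents $z$, then $t_kw^{-1}$ lies in $R_{z'}$ exactly when $z'=z$. So the subgroups $R_z$ are pairwise distinct, and there are infinitely many of them.

By proposition \ref{grothendieck}, each $H_{R_z}$ is a Grothendieck subgroup of infinite index with unsolvable membership problem. Its intersection with the normal subgroup $\ker b$ is $\pi^{-1}(R_z\times1)$, which is normal in $G$ and determines $R_z$. Hence no two of the subgroups $H_{R_z}$ are conjugate in $G$. By proposition \ref{finiteness}, they fall into infinitely many isomorphism classes.
\end{proof}

\section{Appendix}

Miller constructed a non-trivial finitely presented group whose non-trivial quotients all have unsolvable word problem \cite{Mi1}. His argument also excludes co-enumerable quotients. We recall it, and then kill the second homology by the usual passage to the universal central extension.

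\begin{prop}
There exists a Miller group.
\end{prop}

\begin{proof}
Let $I$ and $J$ be disjoint recursively enumerable subsets of $\mathbb N$ which are recursively inseparable, that is to say, no recursive set contains $I$ and is disjoint from $J$. Put
$$A=\langle c,c_0,c_1,\ldots\mid c_i=1\ (i\in I),\ c_j=c\ (j\in J)\rangle.$$
This group is free on $c$ and the $c_m$ with $m\notin I\cup J$, so $c\neq1$. The Higman--Neumann--Neumann embedding, which is given by explicit words, embeds $A$ in a recursively presented group with two generators. Higman's theorem embeds the latter in a finitely presented group \cite[Theorems IV.3.1 and IV.7.1]{LS}. Moreover, a finitely presented group with a non-trivial element $c$ embeds in a finitely presented group which is the normal closure of $c$ \cite[Lemma 3.6]{Mi2}. We obtain a finitely presented group $Q_1$ which contains $A$ and is the normal closure of $c$, and in which the $c_m$ are represented by a computable sequence of words.

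Suppose that $P$ is a non-trivial co-enumerable quotient of $Q_1$. Then $c\neq1$ in $P$. So, for every $m$, at least one of the words $c_mc^{-1}$ and $c_m$ is non-trivial in $P$. Enumerate the non-trivial words until one of the two appears. The set of those $m$ for which $c_mc^{-1}$ appears first is recursive, contains $I$ and is disjoint from $J$. This is a contradiction.

In particular, $Q_1$ has no non-trivial finite quotient and is therefore perfect. Let $Q$ be its universal central extension. It is perfect and satisfies $H_2(Q,\mathbb Z)=0$. It is finitely presented, because the kernel $H_2(Q_1,\mathbb Z)$ of $Q\to Q_1$ is a finitely generated abelian group.

Let $P$ be a co-enumerable quotient of $Q$, with centre $Z(P)$. A word is non-trivial in $P/Z(P)$ if and only if its commutator with some generator is non-trivial in $P$. So $P/Z(P)$ is a co-enumerable quotient of $Q_1$, hence trivial. Thus $P$ is both abelian and perfect, and $P=1$.
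\end{proof}

\end{document}
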